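\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Mat}[9]{\begin{bmatrix} #1&#2&#3\\ #4&#5&#6\\ #7&#8&#9\end{bmatrix}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\adj}{adj}

\title{Similarity and transposition of $3\times3$ matrices\\ over a local principal ideal ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the classification and enumeration, due to Avni, Onn, Prasad and Vaserstein, of the similarity classes of $3\times 3$ matrices over a local principal ideal ring. Up to transposition and removal of a scalar part, a single family of matrices represents every class exactly once. For a finite residue field the class numbers are read off from this family.
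\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Fix a commutative local principal ideal ring $A$, with maximal ideal $\m$, residue field $\kk$ and length $\ell\in\{1,2,\dots,\infty\}$. We write $\alpha\sim\alpha'$ when two matrices in $\M_n(A)$ are similar, that is, conjugate under $\GL_n(A)$.

\begin{defn}
A square matrix over $A$ is \emph{primitive} if its reduction modulo $\m$ is not scalar.
\end{defn}

Avni, Onn, Prasad and Vaserstein \cite{AOPV} described how the similarity classes of $3\times3$ matrices branch from one quotient of $A$ to the next. For finite $\kk$ they deduced closed formulas for the numbers of classes in $\M_3(A/\m^i)$ and $\GL_3(A/\m^i)$ \cite[Theorem 5.2]{AOPV}. Our purpose is to prove these results more simply. Theorem~\ref{thm:classes} lists the classes, with no assumption on $\kk$, on $\ell$ or on completeness. The branching rules follow in \S\ref{sec:branching}, and the formulas in Theorem~\ref{thm:count}.

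The idea is to classify matrices first up to similarity \emph{and transposition}. For this coarser relation, minimizing the valuation of one entry produces a normal form, whose parameters can be recovered from minors and the characteristic polynomial. It then remains to decide which normal forms are similar to their transposes.

\medskip

Let us place this among earlier results. Nechaev \cite{Ne} treated $n=3$ in length two, and Pizarro \cite{Pi} gave representatives, up to scalar shift, over finite quotients of complete discrete valuation rings. The proof in \cite{AOPV} separates cases by the rational canonical form over $\kk$. It uses Hensel's lemma in one case, and centralizers and the nine equations for an intertwining matrix in the hardest one. It ends by solving a recursion with four states. None of these steps is needed here.

\smallskip

Building on \cite{AOPV}, Avni, Klopsch, Onn and Voll \cite[\S2]{AKOV} obtained a complete and irredundant list over the finite quotients of a compact discrete valuation ring, together with finer branching rules. They recover the count for $\M_3$ in the product form \eqref{eq:ZM} below \cite[Theorem E]{AKOV}. As we recall it, the hard case of their list is organized by the invariant called depth below, and normalizes the parameter $d$ in the same way. We have not compared the lists entry by entry, and we claim only the proof as new.

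\smallskip

Larger matrices in length two are studied by Jambor and Plesken \cite{JP}, by Prasad, Singla and Spallone \cite{PSS}, and by Mukherjee, Sachdeva and Varghese \cite{MSV}. In particular, \cite{PSS} determines the classes closed under transposition for $\ell=2$ and $n\le4$.

\smallskip

Several of our tools are borrowed, although everything we use beyond standard linear algebra is proved below. Lemma~\ref{lem:scalar} and the shape \eqref{eq:E} come from \cite{AOPV}, where that shape serves for the hard case only. The conjugating matrix behind \eqref{eq:shear} occurs there for $p=\pi^{\ell-1}$. Ideals of minors were used as similarity invariants in \cite{Ne}. Minimizing an entry to force divisibility is the classical argument for the Smith normal form; related arguments for similarity are due to Laffey and Reams \cite{LR} and Stasinski \cite{St}.

\subsection{Notation}
Choose a generator $\pi$ of $\m$, and put $\pi^0=1$ and $\pi^\infty=0$. The ideals of $A$ are $\m^m=(\pi^m)$ for $0\le m\le\ell$, and the valuation $v(a)$ is the $m$ in this range with $(a)=\m^m$. Put $A_m=A/\m^m$, and choose a set $K_m\subset A$ of representatives for $A_m$, with $K_0=\{0\}$. The transpose and the adjugate of $\alpha$ are $\alpha^\T$ and $\adj\alpha$, and the $e_{ij}$ are the matrix units. For $p,a,b,c,d\in A$ we define the primitive matrix
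\begin{equation}\label{eq:E}
E(p,a,b,c,d)=\Mat 0p0001abc+dI.
\end{equation}

\section{A warm-up: scalar parts and $2\times2$ matrices}

In every size, the problem reduces to primitive matrices.

\begin{lemma}\label{lem:scalar}
Each non-scalar $\alpha\in\M_n(A)$ has a unique expression $\alpha=\lambda I+\pi^j\beta$ with $0\le j<\ell$, $\lambda\in K_j$ and $\beta\in\M_n(A_{\ell-j})$ primitive. The integer $j$, the element $\lambda$ and the class of $\beta$ form a complete set of similarity invariants of $\alpha$.
\end{lemma}

\begin{proof}
There is a smallest ideal $\m^j$ modulo which $\alpha$ is scalar: it is generated by the off-diagonal entries and the differences of the diagonal entries. This ideal and the resulting scalar are invariant under conjugation, and they determine $j$ and $\lambda$. The rest follows because multiplication by $\pi^j$ is a $\GL_n(A)$-equivariant bijection $\M_n(A_{\ell-j})\to\pi^j\M_n(A)$, and $\GL_n(A)\to\GL_n(A_{\ell-j})$ is onto.
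\end{proof}

Over a field, a matrix for which all nonzero vectors are eigenvectors is scalar. So for primitive $\beta$ there is a row vector $u$ such that $u$ and $u\beta$ are independent modulo $\m$. If $n=2$ they form a basis, in which $\beta$ becomes a companion matrix. One family therefore represents all primitive $2\times2$ matrices. We shall see that for $n=3$ the same is true up to transposition.

\section{Representatives for $3\times3$ matrices}

\subsection{Elementary reductions}

\begin{lemma}\label{lem:shape}
Every primitive $\beta\in\M_3(A)$ is similar to some $E(p,a,b,c,d)$.
\end{lemma}

\begin{proof}
With $u$ as above, choose $w_0$ so that $w_0,u,u\beta$ is a basis of $A^3$. Write $w_0\beta=dw_0+ru+s\,u\beta$, and set $w=w_0-su$ and $p=r+ds$. Then $w(\beta-dI)=pu$. The matrix $X$ with rows $w$, $u$, $u(\beta-dI)$ is invertible, and the first two rows of $X(\beta-dI)X^{-1}$ are $(0,p,0)$ and $(0,0,1)$.
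\end{proof}

\begin{lemma}\label{lem:moves}
Let $E=E(p,a,b,c,d)$. For all $\epsilon\in A^\times$ and $t\in A$,
\begin{align}
E&\sim E(\epsilon p,\ \epsilon^{-1}a,\ b,\ c,\ d),\label{eq:scale}\\
E^\T&\sim E(a,\ p,\ b,\ c,\ d),\label{eq:swap}\\
E&\sim E(p,\ a+bt+cpt^2-p^2t^3,\ b+2cpt-3p^2t^2,\ c-3pt,\ d+pt).\label{eq:shear}
\end{align}
\end{lemma}

\begin{proof}
We may take $d=0$. For \eqref{eq:scale}, conjugate by $\operatorname{diag}(\epsilon,1,1)$. Let $E'$ and $E''$ be the right sides of \eqref{eq:swap} and \eqref{eq:shear}. The invertible matrices
\[
Y=\Mat 10000101c,\qquad X=\Mat 100{-t}10{pt^2}{-2pt}1
\]
satisfy
\[
YE^\T=\Mat 00a01cpc{b+c^2}=E'Y,\qquad
XE=\Mat 0p00{-pt}1a{b+p^2t^2}{c-2pt}=E''X.\qedhere
\]
\end{proof}

\subsection{The normal form}

\begin{defn}
Let $0\le m\le\ell$. A \emph{standard matrix of depth $m$} is a matrix
\[
E(\pi^m,a,b,c,d)\qquad\text{with}\quad a,b\in\m^m,\quad c\in A,\quad d\in K_m.
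\]
It is \emph{exceptional} if $0<m<\ell$, $a,b\in\m^{m+1}$ and $c\in\m$.
\end{defn}

The standard matrices of depth $0$ are the companion matrices.

\begin{prop}\label{prop:exist}
If $\beta\in\M_3(A)$ is primitive, then $\beta$ or $\beta^\T$ is similar to a standard matrix.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the set of matrices \eqref{eq:E} that are similar to $\beta$ or to $\beta^\T$. It is nonempty by Lemma~\ref{lem:shape}. Choose $E(p,a,b,c,d)\in\mathcal E$ with $m=v(p)$ least. By \eqref{eq:scale} we may assume $p=\pi^m$. By \eqref{eq:swap} and minimality, the $(3,1)$ entry of every member of $\mathcal E$ lies in $\m^m$. Thus $a\in\m^m$, and \eqref{eq:shear} with $t=1$ gives $a+b+cp-p^2\in\m^m$, whence $b\in\m^m$. Finally, apply \eqref{eq:shear} with $t$ chosen so that $d+pt\in K_m$. This preserves $p$ and the conditions $a,b\in\m^m$.
\end{proof}

\section{Analysis of the representatives}

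\subsection{Invariants}
Let $E=E(p,a,b,c,d)$ be standard, with $p=\pi^m$. Choose $a_0,b_0\in A$ with $a=pa_0$ and $b=pb_0$, and put
\[
N=E-dI=\Mat 0p0001abc,\qquad \Gamma=\Mat{-b_0}{-c}1{a_0}000a0 .
\]
Direct calculation gives
\begin{equation}\label{eq:adj}
\adj N=p\Gamma,\qquad N\Gamma=\Gamma N=aI.
\end{equation}

\begin{prop}\label{prop:unique}
If $E$ and $E'$ are standard and $E$ is similar to $E'$ or to its transpose, then $E=E'$.
\end{prop}

\begin{proof}
We mark the data attached to $E'$ with primes. For $s\in A$, the $2\times2$ minors of $E-sI$ generate the ideal $(p,d-s)$. Indeed, $p$ and $d-s$ are minors of the first two rows, and modulo these two elements the first two columns vanish. The ideal of $2\times2$ minors is unchanged by conjugation and by transposition. Taking $s=d$ and $s=d'$, we get
\[
(p)=(p',d'-d),\qquad (p,d-d')=(p').
\]
Hence $m=m'$ and $d\equiv d'\pmod{\m^m}$, so $d=d'$. It follows that $N$ is similar to $N'$ or to its transpose. Since $N$ has characteristic polynomial $x^3-cx^2-bx-ap$, we get $c=c'$ and $b=b'$.

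Let $\Delta$ be the image of $\Gamma'$ under the operation that carries $N'$ to $N$ (a conjugation, possibly preceded by transposition). By \eqref{eq:adj} for $N'$, we have $p\Delta=\adj N$ and $N\Delta=a'I$. The first row of $N$ is $(0,p,0)$, so
\[
a'=(N\Delta)_{11}=p\Delta_{21}=(\adj N)_{21}=a.\qedhere
\]
\end{proof}

\subsection{Transposition}

\begin{prop}\label{prop:transpose}
A standard matrix is similar to its transpose if and only if it is not exceptional.
\end{prop}

\begin{proof}
Suppose that $E$ is exceptional, and take $a_0,b_0\in\m$. Then $N\equiv e_{23}$ and $\Gamma\equiv e_{13}$ modulo $\m$. If $XNX^{-1}=N^\T$, taking adjugates gives $p(X\Gamma X^{-1}-\Gamma^\T)=0$. As $p\ne0$, this forces $X\Gamma X^{-1}\equiv\Gamma^\T\pmod\m$. So over $\kk$ the pair $(e_{23},e_{13})$ is conjugate to $(e_{32},e_{31})$. This is impossible, because the first two matrices have the same kernel on column vectors and the last two do not.

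Now suppose that $E$ is not exceptional. Given $x_1,x_2,x_3\in A$, put
\[
y=a_0x_1+b_0x_2+cx_3,\qquad y'=ax_2+bx_3+cy.
\]
The matrices
\[
S=\Mat{x_1}{x_2}{px_3}{x_2}{x_3}{y}{px_3}{y}{y'}\qquad\text{and}\qquad
NS=\Mat{px_2}{px_3}{py}{px_3}{y}{y'}{py}{y'}{*}
\]
are both symmetric, so $NS=SN^\T$. It suffices to make $S$ invertible. If $m=0$, then $(x_1,x_2,x_3)=(0,0,1)$ gives $\det S=-1$. If $m>0$, then $p,a,b\in\m$, and
\[
\det S\equiv-(a_0x_1+b_0x_2+cx_3)(a_0x_1^2+b_0x_1x_2+cx_2^2)\pmod\m .
\]
We may assume that one of $a_0,b_0,c$ is a unit. For $m<\ell$ this holds because $E$ is not exceptional; for $m=\ell$ we have $p=a=0$ and may choose $a_0=1$. Take $(x_1,x_2,x_3)=(1,0,0)$ if $a_0$ is a unit, $(0,1,(1-b_0)/c)$ if $c$ is a unit, and $(1,1,0)$ if neither is. In each case both factors are units.
\end{proof}

Propositions \ref{prop:exist}, \ref{prop:unique} and \ref{prop:transpose}, with Lemma~\ref{lem:scalar}, give the classification.

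\begin{theorem}\label{thm:classes}
The standard matrices, together with the transposes of the exceptional ones, represent each primitive similarity class in $\M_3(A)$ exactly once. Consequently, each class in $\M_3(A)$ contains exactly one of the following:
\begin{enumerate}
\item a scalar matrix;
\item a matrix $\lambda I+\pi^jE$, with $0\le j<\ell$, $\lambda\in K_j$ and $E$ standard over $A_{\ell-j}$;
\item a matrix $\lambda I+\pi^jE^\T$, with $0\le j<\ell$, $\lambda\in K_j$ and $E$ exceptional over $A_{\ell-j}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The matrices $I,N,\Gamma$ span a cubic ring, whose multiplication table has the form used in the Delone--Faddeev parametrization by binary cubic forms (see \cite[\S4]{GGS}). That parametrization suggested the use of $\Gamma$, but the proofs do not depend on it.
\end{remark}

\subsection{Branching}\label{sec:branching}
The count in the next section does not use the branching rules of \cite{AOPV}, but they follow by reducing our list. Let $2\le\ell<\infty$, and define standard matrices over $A_{\ell-1}$ using the images of $\pi$ and of the sets $K_m$. By Lemma~\ref{lem:scalar}, the classes above a scalar matrix correspond to the classes in $\M_3(\kk)$, and all other cases reduce to primitive classes.

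A representative of depth $m<\ell-1$ reduces to a representative of the same depth, which is exceptional exactly when the original is. Its parameters $a,b,c$ can be lifted freely. Thus the classes above a class of depth $m<\ell-1$ are parametrized by $\kk^3$.

Every other primitive representative reduces to a standard matrix $E(0,0,0,\bar c,\bar d)$ or to its transpose, and these two are similar. Put $p=\pi^{\ell-1}$, and let $d_0\in K_{\ell-1}$ lift $\bar d$. With $c$ running over the lifts of $\bar c$, the classes above $E(0,0,0,\bar c,\bar d)$ are represented without repetition by
\begin{itemize}
\item $E(0,0,0,c,d)$ with $d$ any lift of $\bar d$, a family parametrized by $\kk^2$;
\item $E(p,a,b,c,d_0)$ with $a,b\in(p)$, a family parametrized by $\kk^3$;
\item $E(p,0,0,c,d_0)^\T$, only when $\bar c$ is not a unit, a family parametrized by $\kk$.
\end{itemize}

\begin{remark}
When $\bar c$ is not a unit this recovers \cite[Theorem 4.2]{AOPV}. The first family is type I there, and the third is type $\mathrm{III}_0$. The second consists of types II ($b\neq0$) and $\mathrm{III}_1$ ($b=0$). On it, \eqref{eq:shear} reads $(a,b,c,d)\mapsto(a+bt,b,c-3pt,d+pt)$. So in type II one may normalize $a=0$ instead of $d=d_0$, as \cite{AOPV} does. In type $\mathrm{III}_1$ the list printed there fixes $c$ and varies $d$, which is equivalent to ours when $\operatorname{char}\kk\ne3$. The criterion proved there (equal $a$ and equal trace) agrees with ours in every characteristic.
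\end{remark}

\section{Counting the classes}

Suppose now that $|\kk|=q$ is finite. For an integer $i$ with $1\le i\le\ell$, let $s_{\M_3}(i)$ and $s_{\GL_3}(i)$ be the numbers of similarity classes in $\M_3(A_i)$ and $\GL_3(A_i)$.

Apply Theorem~\ref{thm:classes} to $A_i$. Sort the representatives by $j$ and the depth $m$, and put $h=i-j-m$. In part (2) of the theorem, the numbers of choices for $\lambda,a,b,c,d$ are
\[
q^j,\quad q^h,\quad q^h,\quad q^{m+h},\quad q^m,
\]
with product $q^{j+2m+3h}$. The $q^i$ scalar matrices supply the remaining triple $(j,m,h)=(i,0,0)$. Exceptional matrices occur when $m,h\geq1$, and then they form a proportion $q^{-3}$ of the standard ones. Summing over nonnegative $j,m,h$, we obtain
\begin{equation}\label{eq:sum}
s_{\M_3}(i)=\sum_{j+m+h=i}q^{j+2m+3h}+\sum_{\substack{j+m+h=i\\ m,h\ge1}}q^{j+2m+3h-3}.
\end{equation}
This is the coefficient of $z^i$ in
\begin{equation}\label{eq:ZM}
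\begin{split}
\mathcal Z_{\M_3}(z)&=\frac{1+q^2z^2}{(1-qz)(1-q^2z)(1-q^3z)}\\
&=\frac1{(q-1)(q^2-1)}\left(\frac{q^3+q^{-1}}{1-q^3z}-\frac{q^2+q+1+q^{-1}}{1-q^2z}+\frac2{1-qz}\right).
\end{split}
\end{equation}

Next we find the proportion of invertible matrices in each term of \eqref{eq:sum}.
\begin{itemize}
\item If $j\ge1$, the condition is that $\lambda$ be a unit, and the proportion is $1-q^{-1}$.
\item If $j=m=0$, the determinant is $a$, and the proportion is again $1-q^{-1}$.
\item If $j=0$ and $m\ge1$, the determinant is $d^2(d+c)$ modulo $\m$. The proportion is $(1-q^{-1})^2$ in the first sum. It is $1-q^{-1}$ in the second, where $c\in\m$.
\end{itemize}
Therefore
\begin{equation}\label{eq:GL}
\begin{split}
s_{\GL_3}(i)&=(1-q^{-1})\Bigl(s_{\M_3}(i)-q^{-1}\sum_{m=1}^iq^{3i-m}\Bigr)\\
&=(1-q^{-1})\,s_{\M_3}(i)-q^{3i-2}+q^{2i-2}.
\end{split}
\end{equation}
Taking the coefficient of $z^i$ in \eqref{eq:ZM} and substituting it in \eqref{eq:GL} proves the following.

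\begin{theorem}[Avni--Onn--Prasad--Vaserstein]\label{thm:count}
For every integer $i$ with $1\le i\le\ell$,
\begin{align*}
s_{\M_3}(i)&=\frac{q^{3i+3}+q^{3i-1}-q^{2i+2}-q^{2i+1}-q^{2i}-q^{2i-1}+2q^i}{(q-1)(q^2-1)},\\
s_{\GL_3}(i)&=\frac{q^{3i+2}-q^{3i}+2q^{3i-2}-q^{2i+1}-q^{2i-1}-2q^{2i-2}+2q^{i-1}}{q^2-1}.
\end{align*}
\end{theorem}

By \eqref{eq:GL}, the generating function for the second formula is
\[
\mathcal Z_{\GL_3}(z)=\frac{(1-q^{-1})(1-qz+2q^2z^2)}{(1-qz)(1-q^2z)(1-q^3z)}.
\]
As in \cite{AOPV}, its constant term $1-q^{-1}$ is the formal value of that formula at $i=0$.

\begin{remark}
The two sums in \eqref{eq:sum} are the two terms of the expression $q^i\binom{i+2}{2}_q+q^i\binom{i}{2}_q$ for $s_{\M_3}(i)$ recorded in \cite{PSS}. By Theorem~\ref{thm:classes}, the first term counts classes up to transposition, and the second counts the pairs of distinct classes that transposition interchanges.
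\end{remark}

\end{document}
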